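\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Car}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}

\title{The Ekedahl--Oort type of the Suzuki curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
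We determine the $2$-torsion group scheme of the Jacobian of every Suzuki curve. Its Dieudonn\'e module is given by an explicit permutation of pairs formed by an independent set in an odd cycle and an antiperiodic sequence of signs. As a consequence, we prove a conjecture of Malmskog, Pries and Weir on the multiplicity of one of its indecomposable factors. We also construct a basis of regular differentials on which the Cartier operator acts by a partial permutation, and compute the ranks of all its powers.
\end{abstract}

\maketitle

\section*{Introduction}
\renewcommand{\thesubsection}{I.\arabic{subsection}}

\subsection{Motivation}
Let $m\geq1$, $q_0=2^m$ and $q=2^{2m+1}$. This paper is about the Suzuki curve $X=X_m$, the smooth projective model in characteristic $2$ of
\[
y^q+y=x^{q_0}(x^q+x).
\]
It has genus $g=q_0(q-1)$, and it is the Deligne--Lusztig curve of the Suzuki group ${}^2B_2(q)$. Its Jacobian is supersingular, so the geometric isogeny class of $\Jac(X)$ is known. The isogeny class does not determine the group scheme $\Jac(X)[2]$, whose isomorphism class is the \emph{Ekedahl--Oort type} of $X$ \cite{Oort}.

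Ekedahl--Oort types have been computed for hyperelliptic curves in characteristic $2$ \cite{EP}, for Hermitian curves \cite{PW} and for Fermat curves \cite{PU}. For the Suzuki curves, the earlier results that we know of are the following.
\begin{enumerate}
\item Friedlander, Garton, Malmskog, Pries and Weir \cite{FGMPW} showed that the $a$-number is $q_0(q_0+1)(2q_0+1)/6$.
\item Malmskog, Pries and Weir \cite{MPW} found the composition factors of $H^1_{\mathrm{dR}}(X)$ as a representation of the Suzuki group. They also determined the Dieudonn\'e submodule fixed by a cyclic subgroup of order $q-1$, which accounts for $2q_0$ of the $2q_0(q-1)$ dimensions.
\item The same authors computed the whole Dieudonn\'e module for $m=1$ and $m=2$. They conjectured that, for every $m$, the module $\EE/\EE(F^{2m+1}+V^{2m+1})$ occurs in it with multiplicity $4^m$. Here $\EE$ is the Dieudonn\'e ring modulo $2$.
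\end{enumerate}
We determine the whole module for every $m$.

\subsection{A heuristic: rotating binary digits}
Regular differentials on $X$ are restrictions of forms of degree $2q_0-2$ on a quadric threefold. Such a form can be expanded in base $2$, as a sum of products $\prod_i t_i^{2^i}$ whose digits $t_i$ belong to a fixed finite list. The Cartier operator takes a square root, which moves each digit down by one place. The equations of $X$ convert the lowest digit into a new highest digit. One can therefore expect $F$ and $V$ to act as a shift register.

The Cartier operator alone does not determine the Ekedahl--Oort type. It splits the regular differentials into Jordan chains, and one must still find how these chains are attached to their duals in de Rham cohomology. We show that the attaching map is triangular for a partial order that is compatible with the shift. This is enough to compute the canonical filtration.

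\subsection{Main results}\label{ss-main}
Put $n=2m+1$. A subset $I\subseteq\ZZ/n\ZZ$ is \emph{sparse} if $I\cap(I+1)=\emptyset$. In that case we set $d(I)=m+1-|I|\geq1$. Let $\Sigma$ be the finite set of pairs $(I,b)$, where $I$ is sparse and $b=(b_i)_{i\in\ZZ}$ is a sequence in $\{\pm1\}$ with $b_{i+d(I)}=-b_i$. Write $\Sigma=\Sigma^+\sqcup\Sigma^-$ according to the sign $b_0$, and set $\wt(I,b)=4^{|I|}$. Define a weight-preserving permutation of $\Sigma$ by
\[
\pi(I,b)=\begin{cases}
(I-2,\ b)&\text{if $1\in I$ or $2\in I$,}\\
(I-2,\ (b_{i+1})_i)&\text{otherwise.}
\end{cases}
\]
Let $D_m$ be the Dieudonn\'e module with basis $[\sigma,l]$, for $\sigma\in\Sigma$ and $1\leq l\leq\wt(\sigma)$, and with
\begin{align*}
V[\sigma,l]&=[\pi\sigma,l], & F[\pi\sigma,l]&=0 &&\text{if }\pi\sigma\in\Sigma^+,\\
V[\sigma,l]&=0, & F[\pi\sigma,l]&=[\sigma,l] &&\text{if }\pi\sigma\in\Sigma^-.
\end{align*}

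\begin{theoremintro}\label{thmA}
For every $m\geq1$, the Dieudonn\'e module of $\Jac(X_m)[2]$ over $\overline{\mathbb F}_2$ is isomorphic to $D_m$.
\end{theoremintro}

Thus the indecomposable factors of $\Jac(X_m)[2]$ are obtained by reading the signs along the orbits of $\pi$. Example \ref{ex-small} lists them for $m\leq3$. The first part of the next result is the conjecture of \cite{MPW}.

\begin{theoremintro}\label{thmB}
The Dieudonn\'e module of $\Jac(X_m)[2]$ has the following properties.
\begin{enumerate}
\item The summand $\EE/\EE(F^{2m+1}+V^{2m+1})$ has multiplicity exactly $4^m$.
\item The summand $\EE/\EE(F+V)$ has multiplicity $1$ if $m$ is even, and $0$ if $m$ is odd.
\item The dimension of each indecomposable summand divides $2d(2m+1)$ for some $1\leq d\leq m+1$.
\end{enumerate}
\end{theoremintro}

Our last result gives the Jordan type of the Cartier operator $\Car$. The case $j=1$ is the formula of \cite{FGMPW} for the $a$-number. For a sparse set $I$, let $t_j(I)$ be the number of integers $0\leq t<j$ such that neither $2t+1$ nor $2t+2$ lies in $I$.

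\begin{theoremintro}\label{thmC}
For all $j\geq0$, the rank of $\Car^j$ on $H^0(X_m,\Omega^1)$ is
\[
\rk\Car^j=\sum_{\substack{I\ \mathrm{sparse}\\ t_j(I)\leq m-|I|}}2^{\,m+|I|-t_j(I)}.
\]
In particular, $\Car^{2m}\neq0$ and $\Car^{2m+1}=0$.
\end{theoremintro}

\subsection{Method}
We construct a basis of the coordinate ring of the quadric and attach to each basis element a \emph{path}, which records the carries in its binary expansion. Paths are ordered coordinatewise. This is an analogue of the carry patterns used by Doty \cite{Doty} for symmetric powers. It is also related to the decomposition of Frobenius push-forwards on quadrics into line bundles and spinor bundles \cite{Langer,Achinger}. We prove what we need directly.

The paths attached to regular differentials are identified with $\Sigma^+$, and $\Car$ acts on them through $\pi$. The remaining information is a pairing between the cokernel and the kernel of $\Car$. We prove that it is given by a single coefficient of the product of two forms. Its triangularity then follows from an inequality for the carries of a product. As a result, the subspaces of $H^1_{\mathrm{dR}}(X)$ attached to lower sets of $\Sigma$ form a family stable under $V$ and $F^{-1}$.

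\subsection{Outline}
Section \ref{s-example} illustrates the argument for $m=1$, and \S\ref{s-review} collects the results that we quote. Sections \ref{s-monomials} and \ref{s-paths} contain the algebra and the combinatorics, and do not involve the curve. We prove Theorem \ref{thmC} in \S\ref{s-cartier}, Theorem \ref{thmA} in \S\ref{s-canonical} and Theorem \ref{thmB} in \S\ref{s-factors}.

\section*{Notation}
The base field $k$ is an algebraic closure of $\mathbb F_2$. We keep $m,n,q_0,q,g$ as above and put $r=2q_0$, so that $q=q_0r$. The ring $\EE$ is generated over $k$ by $F$ and $V$, subject to $FV=VF=0$, $F\lambda=\lambda^2F$ and $\lambda V=V\lambda^2$. For a subspace $A$ of a $k$-algebra, $A^{[2^i]}$ is the subspace $\{a^{2^i}:a\in A\}$. The weight of a subset of $\Sigma$ is the sum of the weights of its elements.

\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}

\section{A simple example}\label{s-example}
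This section is not used in the proofs. Let $m=1$, so that $q=8$ and $g=14$. Put $z=x^5+y^4$ and $w=y^2+xz$. The fourteen functions below, multiplied by $dx$, form a basis of $H^0(X,\Omega^1)$. The arrows show the action of $\Car$.
\begin{gather*}
y\mapsto x\mapsto1\mapsto0,\qquad xy\mapsto z\mapsto x^2\mapsto0,\qquad yz\mapsto xw\mapsto z^2\mapsto0,\\
yw\mapsto zw\mapsto w^2\mapsto0,\qquad w\mapsto y^2\mapsto0.
\end{gather*}
There are four chains of length $3$ and one of length $2$. By duality, $F$ has chains of the same lengths on $H^1(X,\mathcal O)$. A priori, a $V$-chain of length $2$ could be attached to an $F$-chain of length $3$.

The pairing of \S\ref{ss-pairing} excludes this. It pairs the first terms of the chains with the last nonzero terms, and $w$ is orthogonal to $1,x^2,z^2,w^2$. The short chain is therefore attached to its own dual, and we recover the result of \cite{MPW}:
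\[
H^1_{\mathrm{dR}}(X_1)\cong\EE/\EE(F^2+V^2)\oplus\bigl(\EE/\EE(F^3+V^3)\bigr)^4.
\]

\section{Review of Dieudonn\'e modules and Suzuki curves}\label{s-review}

\subsection{Kraft's classification}
A \emph{$\mathrm{BT}_1$ module} is a finite-dimensional $\EE$-module $D$ with $\ker F=VD$ and $\ker V=FD$. Given a cyclic word in $\{+,-\}$, apply the formulas of \S\ref{ss-main} to the set of its positions, with $\pi$ the rotation and all weights equal to $1$. This defines a $\mathrm{BT}_1$ module. We use the following facts; see \cite{Kraft}, \cite{Oort}, \cite{Moonen}, and the exposition in \cite{PU}.

\begin{theorem}\label{kraft}\leavevmode
\begin{enumerate}
\item The modules of distinct primitive cyclic words are indecomposable and non-isomorphic. The module of the $e$-th power of a word is the sum of $e$ copies of the module of that word.
\item A $\mathrm{BT}_1$ module $D$ is determined up to isomorphism by the numbers $\dim W(D)$, where $W$ runs through the finite compositions of the operations $N\mapsto VN$ and $N\mapsto F^{-1}N$ on subspaces.
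\end{enumerate}
\end{theorem}

The subspaces $W(D)$ form the \emph{canonical filtration} of $D$.

\subsection{De Rham cohomology}\label{ss-dR}
By Oda \cite{Oda}, the contravariant Dieudonn\'e module of $\Jac(X)[2]$ is the $\mathrm{BT}_1$ module $H=H^1_{\mathrm{dR}}(X)$. One has $VH=H^0(X,\Omega^1)$, and $V$ restricts to $\Car$ on this subspace. The cup product is a perfect pairing with $\langle F\xi,\eta\rangle=\langle\xi,V\eta\rangle^2$. The subspaces $VH$ and $\ker V$ are their own orthogonals, and for every subspace $N$ we have
\begin{equation}\label{eq-adjoint}
F^{-1}N=\bigl(V(N^\perp)\bigr)^\perp.
\end{equation}

Let $P\in X(k)$, let $U_0=X\setminus\{P\}$, and let $U_1$ be an affine neighborhood of $P$. A class $\xi\in H$ is represented by a triple $(\phi,\omega_0,\omega_1)$ with $\phi\in\mathcal O(U_0\cap U_1)$, $\omega_i\in\Omega^1(U_i)$ and $d\phi=\omega_0-\omega_1$. For $\eta\in H^0(X,\Omega^1)$,
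\begin{equation}\label{eq-cech}
V\xi=\Car\omega_0=\Car\omega_1,\qquad\langle\xi,\eta\rangle=\Res_P(\phi\eta).
\end{equation}
On an affine open subset, $\Car$ is surjective and its kernel consists of the exact forms. If $x$ is a separating function, then $\Car(f\,dx)=(df/dx)^{1/2}dx$.

\subsection{Functions on the Suzuki curve}\label{ss-functions}
From now on $P$ is the unique point at infinity of $X$. Put
\[
z=x^{r+1}+y^r,\qquad w=xy^r+z^r.
\]
By \cite{HS}, the functions $x,y,z,w$ are regular outside $P$ and have poles of order $q$, $q+q_0$, $q+r$, $q+r+1$ at $P$. Since $x$ is \'etale outside $P$, the divisor of $dx$ is $(2g-2)P$. Note that $2g-2=(r-2)(q+r+1)$.

The equation of $X$ gives, in succession,
\[
z^{q_0}=y+x^{q_0+1},\qquad w=y^2+xz,\qquad w^{q_0}=z+x^{q_0}y.
\]
Write $\partial=d/dx$. As $q_0$ is even, these relations yield the following identities; compare \cite{FGMPW}.
\begin{equation}\label{eq-derivatives}
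\begin{gathered}
\partial w=y^r,\quad\partial x=1,\quad\partial z=x^r,\quad\partial(xw)=z^r,\quad\partial(zw)=w^r,\\
\partial y=x^{q_0},\quad\partial(xy)=z^{q_0},\quad\partial(yz)=(xw)^{q_0},\quad\partial(yw)=(zw)^{q_0}.
\end{gathered}
\end{equation}
For the last entry of each line, both sides expand to $x^rw+zy^r$ and to $x^{q_0}w+y^{r+1}$, respectively. The other entries are immediate.

\section{Standard monomials}\label{s-monomials}

\subsection{A basis}
Consider the graded domains
\[
S=k[v_1,v_2,v_3,v_4]\subseteq R=S[y]/(y^2+v_1v_4+v_2v_3),
\]
with all variables of degree $1$. Put
\[
u_1=v_1v_2,\quad u_2=v_1v_3,\quad u_3=v_2v_4,\quad u_4=v_3v_4,\quad e=v_1v_4.
\]
The index $s$ always runs through $\{1,2,3,4\}$.

\begin{definition}
A \emph{standard monomial} is a finite product
\[
f=\prod_{i\geq0}(y^{c_i}\mu_i)^{2^i},\qquad c_i\in\{0,1\},\quad\mu_i\in\{1,v_s,u_s,e\},
\]
such that $c_{i+1}=0$ whenever $\mu_i$ is one of the $u_s$. We call $c_i,\mu_i$ the \emph{digits} of $f$. Its \emph{tails} are $f_i=\prod_{j\geq i}(y^{c_j}\mu_j)^{2^{j-i}}$, so that $f_i=y^{c_i}\mu_if_{i+1}^2$.
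\end{definition}

\begin{lemma}\label{lem-basis}
The standard monomials, indexed by their digits, form a basis of $R$. Those with $c_0=0$ form a basis of $S$.
\end{lemma}

\begin{proof}
We have $R=S\oplus yS$, hence $R^{[2]}=S^{[2]}\oplus y^2S^{[2]}$. The sixteen square-free monomials form a basis of $S$ over $S^{[2]}$. Now
\[
y^2=v_2v_3+e,\qquad v_1y^2=v_1v_2v_3+v_1^2v_4,\qquad ey^2=v_1v_2v_3v_4+e^2,
\]
and the other $v_sy^2$ give the other square-free cubic monomials in the same way. So $1,y^2,v_s,v_sy^2,e,ey^2,u_s$ is also a basis, and
\begin{equation}\label{eq-decomposition}
S=R^{[2]}\oplus\bigoplus_sv_sR^{[2]}\oplus\bigoplus_su_sS^{[2]}\oplus eR^{[2]}.
\end{equation}
The lemma follows by induction on the degree.
\end{proof}

\subsection{Heights}
For a standard monomial $f$ and $i\geq0$, define
\[
h_{2i}(f)=\begin{cases}\deg f_i+\frac12&\text{if $i\geq1$ and $\mu_{i-1}$ is one of the $u_s$,}\\ \deg f_i&\text{otherwise,}\end{cases}
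\]
and $h_{2i+1}(f)=\deg f_i-c_i$. All these numbers are nonnegative.

\begin{lemma}\label{lem-product}
Let $f,f'$ be standard monomials, and let $f''$ be a standard monomial occurring in the expansion of $ff'$. Then $h_j(f'')\geq h_j(f)+h_j(f')$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Assume first that $f,f'\in S$ and $j\leq2$. On $S$ the function $h_1$ is the degree, so the case $j=1$ is clear. For $j=2$, put $\delta=\frac12\deg-h_2$. It takes the values $0,\frac12,\frac12,1$ on the standard monomials in the four terms of \eqref{eq-decomposition}. We must show that $\delta(f'')\leq\delta(f)+\delta(f')$. This is automatic unless one factor lies in $R^{[2]}$. In that case it holds because each of the four terms is an $R^{[2]}$-module. Only the third term needs a check. We have $y^2u_1=v_1^2u_3+v_2^2u_2$, and the other $u_s$ are symmetric.

Now let $j\in\{2i+1,2i+2\}$. Write each standard monomial as $f=\alpha\tilde f^{\,2^i}$, where
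\[
\alpha=y^{c_i2^i}\prod_{l<i}(y^{c_l}\mu_l)^{2^l},\qquad\tilde f=\mu_if_{i+1}^2.
\]
For a fixed $\alpha$, the factor $\tilde f$ can be any standard monomial of $S$. Hence the possible $\alpha$ form a basis of $R$ over $S^{[2^i]}$. Moreover $h_j(f)=h_{j-2i}(\tilde f)$. Expand $\alpha\alpha'$ in this basis. We see that $\tilde f''$ occurs in $t\tilde f\tilde f'$ for some standard monomial $t\in S$. Two applications of the first paragraph give the result, since $h_{j-2i}(t)\geq0$.
\end{proof}

\section{Paths}\label{s-paths}

\subsection{The path of a monomial}
\begin{definition}
A \emph{path} is a sequence $\eps=(\eps_0,\dots,\eps_{2l})$ in $\{-1,0,1\}$ in which every nonzero entry of odd index equals both of its neighbors. An index $j$ is \emph{marked} if $j$ is odd and $\eps_j\neq0$, or if $j$ is even and $\eps_j=0$.
\end{definition}

Two consecutive indices are never both marked. For a standard monomial $f$ of degree $2^l-1$ or $2^l-2$, with $l\geq1$, define $\eps(f)=(\eps_0,\dots,\eps_{2l})$ by
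\begin{equation}\label{eq-heights}
h_{2i}(f)=2^{l-i}-\tfrac12(3+\eps_{2i}),\qquad h_{2i+1}(f)=2^{l-i}-2-\eps_{2i+1}.
\end{equation}

\begin{lemma}\label{lem-paths}
The map $f\mapsto\eps(f)$ sends the standard monomials of degree $2^l-1$ (resp.\ $2^l-2$) onto the paths with $\eps_{2l}=-1$ and $\eps_0=-1$ (resp.\ $\eps_0=1$). The digits and the path are related by the tables
\[
\begin{array}{c|ccccc}
\eps_{2i}&-1&-1&0&1&1\\ c_i&0&1&0&0&1\\ \hline \eps_{2i+1}&-1&0&0&0&1
\end{array}
\qquad
\begin{array}{c|ccccc}
\eps_{2i+1}&-1&0&0&0&1\\ \mu_i&v_s&1&u_s&e&v_s\\ \hline \eps_{2i+2}&-1&-1&0&1&1
\end{array}
\]
A monomial with a given path is specified by an arbitrary choice of $s$ at each marked index.
\end{lemma}

\begin{proof}
Put $L=2^{l-i}$. The value $\eps_{2i}=0$ means that $\deg f_i=L-2$ and that $\mu_{i-1}$ is one of the $u_s$, which forces $c_i=0$. The values $\eps_{2i}=-1,1$ mean that $\deg f_i=L-1,L-2$, with no condition on $c_i$. This gives the first table. For $i<l$ the number $L$ is even, and the second table lists the solutions of
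\[
L-2-\eps_{2i+1}=\deg\mu_i+2\deg f_{i+1}.
\]
By induction on $i$, the sequence $\eps(f)$ is a path. The inequality $\deg f_l\geq0$ forces $\eps_{2l}=-1$ and $f_l=1$. Conversely, given a path ending in $-1$, choose dig' according to the tables and put $f_l=1$. Descending induction on $i$ shows that \eqref{eq-heights} holds.
\end{proof}

\subsection{The shift}
A path $(\eps_0,\dots,\eps_{2m+2})$ is \emph{admissible} if $\eps_{2m+2}=-\eps_0\neq0$ and the indices $1$ and $n=2m+1$ are not both marked. Its marked indices then form a sparse set $I\subseteq\{1,\dots,n\}=\ZZ/n\ZZ$. From the list $\eps_0,\eps_2,\dots,\eps_{2m+2}$, delete each $\eps_{2i}$ for which $2i-1$ or $2i$ is marked. There remain $d+1$ signs $b_0,\dots,b_d$, where $d=d(I)$.

\begin{lemma}\label{lem-shift}
One has $b_d=-b_0$, and $\eps\mapsto(I,b)$ is a bijection from the admissible paths to $\Sigma$. Under this bijection $\pi\eps$ equals
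\begin{equation}\label{eq-shift}
\begin{cases}
(\eps_2,\eps_3,\dots,\eps_{2m+1},\,-\eps_0,\,0,\,-\eps_2)&\text{if $1$ and $2$ are unmarked,}\\
(\eps_0,\eps_3,\dots,\eps_{2m+1},\,0,\,0,\,-\eps_0)&\text{if $1$ is marked,}\\
(\eps_0,\eps_3,\dots,\eps_{2m+1},\,-\eps_0,\,-\eps_0,\,-\eps_0)&\text{if $2$ is marked.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
A deleted entry $\eps_{2i}$ is $0$ if $2i$ is marked, and is a copy of the nonzero entry $\eps_{2i-2}$ if $2i-1$ is marked. Hence $b_d=\eps_{2m+2}=-b_0$. The same rule reconstructs a unique admissible path from any pair $(I,b)$.

The three sequences in \eqref{eq-shift} are paths. In the second case this uses $\eps_{2m+1}=0$, and in the third it uses $\eps_3=0$. In each case the set of marked indices is $I-2$ modulo $n$, so the path is admissible. In the first case $\eps_2=b_1$, and the new list of signs is $b_1,\dots,b_d,-b_1$. In the other two cases the list is unchanged. This is the definition of $\pi$.
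\end{proof}

From now on we identify $\Sigma$ with the set of admissible paths. Thus $\Sigma^+$ is defined by $\eps_0=1$. The involution $\eps\mapsto-\eps$ preserves weights, commutes with $\pi$, and exchanges $\Sigma^+$ and $\Sigma^-$.

\begin{lemma}\label{lem-count}\leavevmode
\begin{enumerate}
\item One has $\wt(\Sigma^+)=g$.
\item The permutation $\pi^n$ fixes $I$ and shifts $b$ by $2d(I)-1$ places. In particular, $\sigma,\pi\sigma,\dots,\pi^n\sigma$ never all lie in $\Sigma^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of $2^{|I|}$ over sparse sets is the trace of $\left(\begin{smallmatrix}1&1\\2&0\end{smallmatrix}\right)^n$, which is $2^n-1$ as $n$ is odd. Hence
\[
\wt(\Sigma^+)=\sum_I4^{|I|}2^{d(I)-1}=2^m(2^n-1)=g.
\]
During $n$ consecutive steps, each element of $I$ passes once through $1$ and once through $2$. These $2|I|$ events occur at different steps because $I$ is sparse. So $b$ is shifted $n-2|I|=2d(I)-1$ times. The last assertion follows from $2d(I)-1\geq d(I)$.
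\end{proof}

\subsection{The order}
Order each of $\Sigma^+$ and $\Sigma^-$ coordinatewise, and declare every element of $\Sigma^+$ to be smaller than every element of $\Sigma^-$. Negation reverses this partial order. A lower set $\Ucal\subseteq\Sigma$ either contains $\Sigma^+$ or is contained in it. The set $\Ucal^*=-(\Sigma\setminus\Ucal)$ is again a lower set.

\begin{lemma}\label{lem-order}
The map $\pi^{-1}\colon\Sigma^+\to\Sigma$ preserves the order. Hence, if $\Ucal$ is a lower set, so is $\pi\Ucal\cap\Sigma^+$.
\end{lemma}

\begin{proof}
Let $\eps\in\Sigma^+$. By \eqref{eq-shift}, there are four cases:
\begin{equation}\label{eq-inverse}
\begin{array}{c|c}
(\eps_{2m},\eps_{2m+1})&\pi^{-1}\eps\\ \hline
(-1,-1)&(1,0,0,\eps_1,\dots,\eps_{2m-1},-1)\\
(-1,0)&(1,0,1,\eps_1,\dots,\eps_{2m-1},-1)\\
(0,0)&(1,1,1,\eps_1,\dots,\eps_{2m-1},-1)\\
(1,0)&(-1,0,1,\eps_1,\dots,\eps_{2m-1},1)
\end{array}
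\end{equation}
Increasing $\eps$ can only move it down this table. For fixed $\eps_1,\dots,\eps_{2m-1}$, the first three entries on the right increase coordinatewise, and the fourth lies in $\Sigma^-$. This proves the lemma.
\end{proof}

\section{The Cartier operator}\label{s-cartier}
Let $f\mapsto\bar f$ be the homomorphism $R\to k(X)$ sending $v_1,v_2,v_3,v_4,y$ to $1,x,z,w,y$. It is well defined since $w=y^2+xz$. By \S\ref{ss-functions}, the differential $\omega_f=\bar f\,dx$ is regular for all $f\in R_{r-2}$. For $f'\in R_{q_0-2}$, the identities \eqref{eq-derivatives} give
\begin{equation}\label{eq-cartier}
\Car\omega_{ef'^2}=\omega_{y^{q_0}f'},\qquad
\Car\omega_{u_sf'^2}=\omega_{v_s^{q_0}f'},\qquad
\Car\omega_{yv_sf'^2}=\omega_{u_s^{q_0/2}f'}.
\end{equation}
We call a standard monomial of degree $r-2=2^{m+1}-2$ \emph{admissible} if its path is admissible. By Lemma \ref{lem-paths}, each $\sigma\in\Sigma^+$ is the path of $\wt(\sigma)$ such monomials.

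\begin{proposition}\label{prop-cartier}
The differentials $\omega_f$, for $f$ admissible, form a basis of $H^0(X,\Omega^1)$. Let $\sigma\in\Sigma^+$.
\begin{enumerate}
\item If $\pi\sigma\in\Sigma^+$, then $\Car$ maps the basis elements with path $\sigma$ bijectively onto those with path $\pi\sigma$.
\item If $\pi\sigma\in\Sigma^-$, then the monomials with path $\sigma$ are squares of standard monomials of degree $q_0-1$, and $\Car$ kills the corresponding basis elements.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ be admissible, with path $\eps$. By Lemma \ref{lem-paths} it falls into one of the following cases, and we define $\widehat\Car f$ accordingly.
\[
\begin{array}{c|cccc}
(\eps_1,\eps_2)&(0,-1)&(0,1)&(1,1)&(0,0)\\ \hline
f&f_1^2&ef_1^2&yv_sf_1^2&u_sf_1^2\\
\widehat\Car f&0&y^{q_0}f_1&u_s^{q_0/2}f_1&v_s^{q_0}f_1
\end{array}
\]
By \eqref{eq-shift}, the first case occurs exactly when $\pi\eps\in\Sigma^-$. In the other cases $f_1$ has degree $q_0-2$ and path $(1,\eps_3,\dots,\eps_{2m+1},-1)$. Its digits of index at least $m$ are trivial, and its digit $\mu_{m-1}$ is not one of the $u_s$.

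In the second case, $\widehat\Car f$ is obtained from $f_1$ by setting $c_m=1$. In the fourth, it is obtained by setting $\mu_m=v_s$. In the third, admissibility gives $\eps_{2m+1}=0$, so the digit $\mu_{m-1}$ of $f_1$ is $1$, and $\widehat\Car f$ is obtained by changing it to $u_s$. Thus $\widehat\Car f$ is standard in all three cases. The tables of Lemma \ref{lem-paths} show that its path is the one given by \eqref{eq-shift}. The choice of $s$ at a marked index $j$ is moved to the index $j-2$ modulo $n$. Hence $\widehat\Car$ is a bijection from the monomials with path $\eps$ to those with path $\pi\eps$.

Extend $\widehat\Car$ semilinearly to the span $A\subseteq R$ of the admissible monomials. Then $\Car\omega_f=\omega_{\widehat\Car f}$ by \eqref{eq-cartier}. By Lemma \ref{lem-count}, $\dim A=g$ and $\widehat\Car$ is nilpotent. It remains to show that $f\mapsto\omega_f$ is injective on $A$.

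Its kernel is stable under $\widehat\Car$. If it were nonzero, it would contain a nonzero element of $\ker\widehat\Car$, which is the square of an element of $R_{q_0-1}$. So it suffices to show that $f\mapsto\bar f$ is injective on $R_{q_0-1}$. This space has a basis mapping to the functions $x^ay^cz^iw^j$ with $c\leq1$ and $N=a+c+i+j<q_0$. The pole order of such a function at $P$ is
\[
Nq+(i+j)r+cq_0+j.
\]
Since $j<q_0$, $c<2$ and $i+j<q/r$, this number determines $j$, $c$, $i+j$ and $N$. The pole orders are therefore distinct, and the functions are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Proposition \ref{prop-cartier}, the rank of $\Car^j$ is the weight of the set of $\sigma=(I,b)$ such that $\sigma,\dots,\pi^j\sigma$ lie in $\Sigma^+$. This condition reads $b_0=\dots=b_{t_j(I)}=1$. It has $2^{d(I)-1-t_j(I)}$ solutions $b$ if $t_j(I)<d(I)$, and none otherwise. Multiplying by $4^{|I|}$ gives the formula. Lemma \ref{lem-count} gives $\Car^n=0$. For $I=\{2,4,\dots,2m\}$ one has $t_n(I)=1$, so some translate $I'$ of $I$ has $t_{n-1}(I')=0$. Hence $\Car^{n-1}\neq0$.
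\end{proof}

\section{The canonical filtration}\label{s-canonical}

\subsection{The pairing between cokernel and kernel}\label{ss-pairing}

\begin{lemma}\label{lem-tau}
There is a semilinear map $\tau\colon R_{3q_0-3}\to k$ with the following property. If $f\in R_{r-2}$, $f'\in R_{q_0-1}$, and $\xi\in H$ satisfies $V\xi=\omega_f$, then
\[
\langle\xi,\omega_{f'^2}\rangle=\tau(ff').
\]
\end{lemma}

\begin{proof}
The class $\omega_{f'^2}$ lies in the isotropic subspace $\ker V$. So the left side does not depend on the choice of $\xi$, and it is enough to construct one $\xi$ for each $f$.

Let $U_1$ be the complement of the zeros of $w$. Choose $\kappa\in\Omega^1(U_1)$ with $\Car\kappa=w^{r-2}dx$. The form $x\,dx-w^{-2(r-2)}\kappa$ is killed by $\Car$, so it equals $d\phi$ for some $\phi\in\mathcal O(U_0\cap U_1)$. These choices do not depend on $f$. As $\bar f/w^{r-2}$ is regular on $U_1$, the triple
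\[
\bigl(\bar f^{\,2}\phi,\ \bar f^{\,2}x\,dx,\ (\bar f/w^{r-2})^2\kappa\bigr)
\]
defines a class $\xi\in H$. By \eqref{eq-cech}, it satisfies $V\xi=\omega_f$, and the required identity holds with $\tau(t)=\Res_P(\bar t^{\,2}\phi\,dx)$.
\end{proof}

\begin{lemma}\label{lem-top}
The map $\tau$ vanishes on every standard monomial of degree $3q_0-3$ other than $\theta=\prod_{i<m}(ye)^{2^i}$.
\end{lemma}

\begin{proof}
Suppose that $\omega_f=\Car\eta$ with $\eta$ regular. Taking $\xi=\eta$ in Lemma \ref{lem-tau} gives $\tau(ff')=0$ for all $f'$, because $H^0(X,\Omega^1)$ is isotropic. By \eqref{eq-cartier}, and since $R_{2q_0-3}$ is spanned by $R_{q_0-2}R_{q_0-1}$, the map $\tau$ kills all multiples of $y^{q_0}$, $v_s^{q_0}$ and $u_s^{q_0/2}$.

Let $t$ be a standard monomial with $\tau(t)\neq0$. Then its tail $t_m$ is $1$, and $\mu_{m-1}$ is not one of the $u_s$. Each factor $y^{c_i}\mu_i$ has degree at most $3$, while $\deg t=3(2^m-1)$. So $c_i=1$ and $\deg\mu_i=2$ for all $i<m$. For $i<m-1$, the equality $c_{i+1}=1$ excludes $\mu_i=u_s$. Hence $t=\theta$.
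\end{proof}

\begin{proposition}\label{prop-triangular}
Let $f$ be an admissible monomial and let $f'$ be a standard monomial of degree $q_0-1$. If $\tau(ff')\neq0$, then $\pi^{-1}\eps(f)\geq-\eps(f'^2)$ in $\Sigma$.
\end{proposition}

\begin{proof}
Write $\eps=\eps(f)$ and $\eps'=\eps(f')$. For $0\leq j\leq2m$ the heights $h_j(\theta)$ are given by
\[
h_{2i}(\theta)=3\cdot2^{m-i}-3,\qquad h_{2i+1}(\theta)=3\cdot2^{m-i}-4.
\]
Applying \eqref{eq-heights} with $l=m+1$ and with $l=m$, we find
\[
h_j(\theta)-h_j(f)-h_j(f')=\begin{cases}\frac12(\eps_j+\eps'_j)&\text{for $j$ even,}\\ \eps_j+\eps'_j&\text{for $j$ odd.}\end{cases}
\]
By Lemma \ref{lem-top}, $\theta$ occurs in $ff'$. Lemma \ref{lem-product} then gives $\eps_j\geq-\eps'_j$ for $1\leq j\leq2m$. As $\eps'_{2m}=-1$, we get $\eps_{2m}=1$. By \eqref{eq-inverse} and Lemma \ref{lem-paths},
\begin{align*}
\pi^{-1}\eps&=(-1,0,1,\eps_1,\dots,\eps_{2m-1},1),\\
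-\eps(f'^2)&=(-1,0,1,-\eps'_1,\dots,-\eps'_{2m-1},1).
\end{align*}
The result follows.
\end{proof}

\subsection{Subspaces attached to lower sets}
For a lower set $\Ucal\subseteq\Sigma^+$, let $H(\Ucal)$ be the span of the $\omega_f$ with $f$ admissible and $\eps(f)\in\Ucal$. For a lower set $\Ucal\supseteq\Sigma^+$, put $H(\Ucal)=H(\Ucal^*)^\perp$. The two definitions agree for $\Ucal=\Sigma^+$. For every lower set we have
\[
\dim H(\Ucal)=\wt(\Ucal),\qquad H(\Ucal)^\perp=H(\Ucal^*).
\]

\begin{theorem}\label{thm-lower}
For every lower set $\Ucal\subseteq\Sigma$,
\[
VH(\Ucal)=H(\pi\Ucal\cap\Sigma^+),\qquad F^{-1}H(\Ucal)=H(\pi\Ucal\cup\Sigma^+).
\]
\end{theorem}

\begin{proof}
The set $\pi\Ucal\cap\Sigma^+$ is a lower set by Lemma \ref{lem-order}. So is $\pi\Ucal\cup\Sigma^+$, because it equals $(\pi\Ucal^*\cap\Sigma^+)^*$. By this equality and \eqref{eq-adjoint}, the second formula for $\Ucal$ follows from the first formula for $\Ucal^*$. When $\Ucal\subseteq\Sigma^+$, the first formula follows from Proposition \ref{prop-cartier}.

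Assume that $\Ucal\supseteq\Sigma^+$, and put $K=H(\Ucal^*)\cap\ker V$. Then
\[
K^\perp=H(\Ucal)+\ker V.
\]
Hence $VH(\Ucal)=V(K^\perp)$, and this space has dimension $g-\dim K$. By Proposition \ref{prop-cartier}, $K$ has a basis of elements $\omega_{f'^2}$, where $f'$ is standard of degree $q_0-1$ and $\eps(f'^2)\in\Ucal^*$. Moreover
\[
\dim K=\wt(\pi\Ucal^*\cap\Sigma^-)=\wt(\Sigma^+\setminus\pi\Ucal),
\]
where the second equality is obtained by negation. Thus $VH(\Ucal)$ and $H(\pi\Ucal\cap\Sigma^+)$ have the same dimension.

It remains to prove one inclusion. Let $f$ be admissible with $\pi^{-1}\eps(f)\in\Ucal$, and choose $\xi\in H$ with $V\xi=\omega_f$. Let $\omega_{f'^2}$ be one of the basis elements of $K$, so that $-\eps(f'^2)\notin\Ucal$. As $\Ucal$ is a lower set, Proposition \ref{prop-triangular} gives $\tau(ff')=0$. By Lemma \ref{lem-tau}, we conclude that $\xi\in K^\perp$. Therefore $\omega_f\in VH(\Ucal)$.
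\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $\Ucal\subseteq\Sigma$, let $D(\Ucal)\subseteq D_m$ be the span of the $[\sigma,l]$ with $\sigma\in\Ucal$. It has dimension $\wt(\Ucal)$. By definition, $D_m$ is a $\mathrm{BT}_1$ module and
\[
VD(\Ucal)=D(\pi\Ucal\cap\Sigma^+),\qquad F^{-1}D(\Ucal)=D(\pi\Ucal\cup\Sigma^+).
\]
Start from $H=H(\Sigma)$ and $D_m=D(\Sigma)$. By Theorem \ref{thm-lower}, for every composition $W$ of $V$ and $F^{-1}$ there is a lower set $\Ucal$ with $W(H)=H(\Ucal)$ and $W(D_m)=D(\Ucal)$. These spaces have the same dimension. Hence $H\cong D_m$ by Theorem \ref{kraft}(2).
\end{proof}

\section{Indecomposable factors}\label{s-factors}
By Theorem \ref{thmA}, $H$ is a direct sum over the orbits of $\pi$. The orbit of $(I,b)$ contributes $4^{|I|}$ copies of the module of its cyclic word of signs. The word with $\ell$ signs $+$ followed by $\ell$ signs $-$ gives $\EE/\EE(F^\ell+V^\ell)$.

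\begin{proof}[Proof of Theorem \ref{thmB}]
We use Theorem \ref{kraft}(1) and the Krull--Schmidt theorem.

(1) The sparse sets of size $m$ are the $n$ translates of $\{2,4,\dots,2m\}$. For these, $d(I)=1$ and $b$ is alternating. By Lemma \ref{lem-count}, the sign changes exactly once in every $n$ steps. So the corresponding $2n$ elements of $\Sigma$ form one orbit, which contributes $4^m$ copies of $\EE/\EE(F^n+V^n)$.

Now let $d=d(I)\geq2$. The sequence $b$ changes sign at least once in every $d$ shifts, and it is shifted $2d-1$ times in every $n$ steps. The frequency of sign changes along the orbit is therefore at least $(2d-1)/(dn)>1/n$. So the word of this orbit is not a power of the previous one.

(2) The word of an orbit is alternating if and only if $b$ is shifted at every step and is itself alternating. The first condition means $I=\emptyset$. An alternating sequence satisfies $b_{i+m+1}=-b_i$ exactly when $m$ is even. In that case the two alternating sequences form one orbit of length $2$, whose elements have weight $1$.

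(3) By Lemma \ref{lem-count}, $\pi^{2d(I)n}$ fixes $(I,b)$. The length of the primitive word underlying its orbit therefore divides $2d(I)n$.
\end{proof}

\begin{example}\label{ex-small}
For odd $j$, let $M(\ell_1,\dots,\ell_j)$ be the module of the cyclic word whose successive runs of equal signs have lengths $\ell_1,\dots,\ell_j,\ell_1,\dots,\ell_j$. It has dimension $2\sum\ell_i$ and $a$-number $j$. Theorem \ref{thmA} gives
\begin{align*}
D_1&\cong M(2)\oplus M(3)^4,\\
D_2&\cong M(1)\oplus M(3)\oplus M(3,3,4)^4\oplus M(5)^{16},\\
D_3&\cong M(4)\oplus M(1,1,2)\oplus M(1,1,2,1,2)^4\oplus M(4,4,4,4,5)^4\\
&\qquad\oplus M(4,4,6)^{16}\oplus M(4,5,5)^{16}\oplus M(7)^{64}.
\end{align*}
For instance, take $m=3$ and $I=\{1,3\}$. The sequence $b$ is shifted at the times $t\equiv2,5,6\pmod7$, so its successive terms are held for $3,1,3$ steps. Since $d(I)=2$, its runs have length $2$. The runs of the resulting word have lengths $4,6,4$.

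These three modules have dimensions $28,248,2032$ and $a$-numbers $5,30,204$, in agreement with the genus and with \cite{FGMPW}. The first two are the cases treated in \cite{MPW}.
\end{example}

\begin{remark}
Theorem \ref{thmA} describes the $2$-torsion only. It does not determine the isomorphism class of the $2$-divisible group of $\Jac(X_m)$.
\end{remark}

\end{document}
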